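\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{question}{Question}
\newtheorem*{remarks}{Remarks}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{Im}

\title{Poincar\'e series of large index: mass equidistribution beyond $k^{3/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_{k,m}$ be the Poincar\'e series of weight $k$ and index $m$ for $\mathrm{SL}_2(\ZZ)$. Kimmel proved that its $L^2$ mass equidistributes when $m/k\to\infty$ and $m\ll k^{3/2-\delta}$. We extend the range to $m\ll k^{11/7-\delta}$ for all weights, and to all $m\le k^{2-\delta}$ for a set of weights of density one. The zeros equidistribute in the same ranges. We also show that equidistribution fails for some indices of size $e^{\delta k}$, for every $\delta>0$. Thus $m/k\to\infty$ alone is not sufficient, which answers a question of Kimmel.
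\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Mass equidistribution}
Let $\Gamma=\mathrm{SL}_2(\ZZ)$, let $X=\Gamma\backslash\HH$, and let $\mathrm d\mu=y^{-2}\dd x\dd y$. A non-zero cusp form $f$ of weight $k$ determines a probability measure on $X$ proportional to $y^k|f|^2\dd\mu$. A sequence of forms of growing weight has \emph{mass equidistribution} if these measures tend to $\frac3\pi\dd\mu$ when tested against $C_c^\infty(X)$. This is the holomorphic counterpart of quantum unique ergodicity. Holowinsky and Soundararajan \cite{HS} proved it for Hecke eigenforms, and Rudnick \cite{Ru} showed that it forces the zeros to equidistribute too. General sequences of cusp forms do not have this property, so one asks which other natural families do.

\subsection{Mass and zeros of Poincar\'e series}
For even $k\ge4$ and $m\ge1$ let
\[
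P_{k,m}(z)=\sum_{\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_\infty\backslash\Gamma}(cz+d)^{-k}e(m\gamma z),
\]
where $e(z)=e^{2\pi iz}$ and $\Gamma_\infty$ is the stabilizer of $\infty$. For fixed $m$, all but $O(1)$ of the zeros lie on the arc $|z|=1$ (Rankin \cite{Ra2}). For $m\sim\alpha k$, many of them approach certain curves (Kimmel \cite{Ki2}). In neither case can the mass equidistribute. This led to the following problem in \cite{Ki}.

\begin{question}[Kimmel]
Is $m(k)/k\to\infty$ sufficient for mass equidistribution of $\{P_{k,m}\}$?
\end{question}

The main theorem of \cite{Ki} says that it is, provided that $m\ll k^{3/2-\delta}$. We know of no later extension, and this is the range quoted in the recent paper \cite{HH}. A natural target is $m\le k^{2-\delta}$, which is essentially the range in which Rankin \cite{Ra1} evaluated the norm of $P_{k,m}$. Carmichael and Kimmel \cite{CK} have evaluated the norm for larger indices, on average over $k$ or $m$.

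\subsection{Main results}
As in \cite{Ki}, we write $k\lll m$ for $m/k\to\infty$.

\begin{theorem}\label{thm-all}
Let $\delta>0$. If
\[
k\lll m\ll k^{\frac{11}{7}-\delta},
\]
then the sequence $\{P_{k,m}\}$ has mass equidistribution.
\end{theorem}

We reach the exponent $2$ after discarding a set of pairs $(k,m)$ so small that most weights do not occur in it at all.

\begin{theorem}\label{thm-most}
Let $0<\delta<\frac12$. There is a set $\mathcal E$ of pairs $(k,m)$, with
\[
\#\{(k,m)\in\mathcal E:\ k\le K\}\ll_\delta K^{1-\delta/2},
\]
such that $\{P_{k,m}\}$ has mass equidistribution along every sequence of pairs outside $\mathcal E$ satisfying
\[
k\lll m\le k^{2-\delta}.
\]
In particular, there is a set of even weights of density one along which mass equidistribution holds for every choice of $m(k)$ in this range.
\end{theorem}

Without an upper bound on $m$, the answer to the question is negative.

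\begin{theorem}\label{thm-fail}
\leavevmode
\begin{enumerate}
\item For every $\delta>0$ there is $\eta>0$ with the following property. For each large even $k$ there is $m\in(\frac14e^{\delta k},e^{\delta k}]$ such that $P_{k,m}\ne0$ and a proportion at least $\eta$ of its mass lies in the region $y>k/20$.
\item There is a sequence of non-zero $P_{k,m}$ with $k\lll m$ for which all the mass escapes to the cusp, and all but $O(1)$ of the zeros lie within $o(1)$ of the arc $|z|=1$.
\end{enumerate}
\end{theorem}

\begin{remarks}
\leavevmode
\begin{enumerate}
\item There are about $K^{3-\delta}$ pairs with $k\le K$ and $m\le k^{2-\delta}$, to be compared with the bound $K^{1-\delta/2}$ for the exceptions.
\item We expect that $\mathcal E$ can be taken empty, but we do not prove this. A saving $c^{-\sigma}$ in Corollary \ref{cor-B} would give the exponent $1+\frac1{2-2\sigma}$ in Theorem \ref{thm-all}. We obtain $\sigma=\frac18$, whereas the exponent $2$ would need square-root cancellation.
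\item We do not know whether equidistribution can fail with $k\lll m$ and $\log m=o(k)$.
\end{enumerate}
\end{remarks}

\begin{corollary}\label{cor-zeros}
Along the sequences in Theorems \ref{thm-all} and \ref{thm-most}, the zeros of $P_{k,m}$ equidistribute in $X$ with respect to $\frac3\pi\dd\mu$.
\end{corollary}

\subsection{Proof plan and paper structure}
Like \cite{Ki}, we start by unfolding one copy of $P_{k,m}$. The argument there goes on to bound each Fourier coefficient of the other copy separately. We unfold the second copy as well. The main term is then an average over long closed horocycles, and the error is built from the sums
\begin{equation}\label{eq-B}
B_c(z;m)=\sum_{\substack{d\bmod c\\(d,c)=1}}e\Big(\frac{m(d+\bar d)}c\Big)\,\phi\Big(z-\frac dc\Big),\qquad c\ll m/k,
\end{equation}
where $\phi$ is the test function. Bounding these trivially gives the exponent $\frac32$.

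In Section \ref{sec-hecke} we save $c^{-1/8}$ in \eqref{eq-B}. For prime moduli, savings of this strength in twisted Hecke orbits are due to Fouvry, Kowalski and Michel \cite{FKM}, and so is the use of amplification to reduce to correlation sums over $\mathrm{PGL}_2(\mathbb F_p)$. See \cite{LM} for moduli with a suitable factorization. We need all moduli and uniformity in $z$, so we give a complete proof, with the amplifier applied geometrically in the spirit of Venkatesh \cite{Ve}. Theorem \ref{thm-all} follows in Section \ref{sec-mass}.

Section \ref{sec-most} proves Theorem \ref{thm-most} by a different argument. The sum $B_c$ can be large for only a few residues $m\bmod c$, and two distinct indices are congruent to only a few moduli. This is the principle behind Gallagher's larger sieve \cite{Ga}. We combine it with the orthogonality of Bessel functions as the weight varies, which is also the source of the saving in the weight average of \cite{CK}. Section \ref{sec-fail} proves Theorem \ref{thm-fail}.

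\subsection{Notations for modular forms}
The weight $k$ is always even, and $\mathcal F$ is the standard fundamental domain. We put $\langle f,g\rangle=\int_Xf\bar g\,y^k\dd\mu$ and $\widetilde P_{k,m}=P_{k,m}/\|P_{k,m}\|$. A cusp form $f=\sum a_f(n)e(nz)$ of weight $k$ satisfies
\begin{equation}\label{eq-pet}
\langle f,P_{k,m}\rangle=N_{k,m}\,a_f(m),\qquad N_{k,m}=\frac{(k-2)!}{(4\pi m)^{k-1}}.
\end{equation}
Let $\hgt(z)=\max_{\gamma\in\Gamma}\im\gamma z$. Then $\frac{\sqrt3}2\le\hgt(z)\le y+y^{-1}$, and $\log\hgt$ is $1$-Lipschitz for the hyperbolic metric. For a function $\phi$ on $X$ we set $\|\phi\|_*=\sup|\phi|/\hgt^{1/2}$.

By an \emph{eigenfunction} we mean a Hecke--Maass cusp form or an Eisenstein series $E_t=E(\cdot,\frac12+it)$. The norm $\|E_t\|_*$ grows at most polynomially in $t$ (see \cite{Yo}). When $\phi=E_t$, the notation $\ll_\phi$ means that the implied constant is polynomially bounded in $t$.

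\subsection{Further notations}
We write $z=x+iy$, we let $\bar d$ be the inverse of $d$ to the relevant modulus, and $\sigma_0$ is the divisor function. The letter $\epsilon$ stands for an arbitrarily small positive number that may change from line to line. Implied constants may depend on $\epsilon$ and $\delta$.

\section{Bounds for twisted sums over Hecke orbits}\label{sec-hecke}

\subsection{Main results of the section}

\begin{proposition}\label{prop-twist}
Let $\phi$ be an eigenfunction, let $q$ be squarefree, and let $(\alpha\beta,q)=1$. For every $w\in\HH$,
\[
S:=\sum_{\substack{d\bmod q\\(d,q)=1}}e\Big(\frac{\alpha d+\beta\bar d}q\Big)\phi\Big(\frac{w+d}q\Big)\ll_\phi q^{7/8+\epsilon}\hgt(w)^{1/2}.
\]
\end{proposition}

\begin{corollary}\label{cor-B}
Let $\phi$ be an eigenfunction. Write $c=qr$, where $q$ is the product of the primes that divide $c$ exactly once and do not divide $m$. Then
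\[
B_c(z;m)\ll_\phi c^{7/8+\epsilon}r^{1/8}\hgt(cz)^{1/2}.
\]
\end{corollary}

\subsection{Preliminary lemmas and notations}
Let $M_n$ be the set of integral $2\times2$ matrices of determinant $n$. The map $g\mapsto\ZZ^2g$ identifies $\Gamma\backslash M_n$ with the set of sublattices of index $n$ in $\ZZ^2$. For $u=(u_1,u_2)$ put $\|u\|_w^2=|u_1w+u_2|^2/\im w$. If $g\in M_n$ has bottom row $u$, then $\im gw=n/\|u\|_w^2$.

For a sublattice $\Lambda$ of index $j$ we have
\begin{equation}\label{eq-prim}
\#\{u\in\Lambda:\ u\text{ primitive in }\ZZ^2,\ \|u\|_w^2\le T\}\ll1+T/j.
\end{equation}
Indeed, if these vectors are collinear there are at most two of them. Otherwise the ellipse, which has area $\pi T$, contains two independent vectors of $\Lambda$, and hence $O(T/j)$ points of $\Lambda$.

\begin{lemma}\label{lem-height}
For $n\ge1$ and $w\in\HH$,
\begin{align}
\sum_{g\in\Gamma\backslash M_n}\hgt(gw)&\ll n^{1+\epsilon}\hgt(w),\label{eq-h1}\\
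\sum_{g\in\Gamma\backslash M_n}\hgt(gw)^{1/2}&\ll n^{1+\epsilon}+n^{1/2+\epsilon}\hgt(w)^{1/2}.\label{eq-h2}
\end{align}
\end{lemma}

\begin{proof}
We have $\hgt(gw)=n/\|u\|_w^2$, where $u$ is a shortest non-zero vector of $\ZZ^2g$. Since $n\ZZ^2\subset\ZZ^2g\subset\ZZ^2$, this lies between $\hgt(w)/n$ and $n\hgt(w)$. Write $u=ju_0$ with $u_0$ primitive in $\ZZ^2$. Then $j\mid n$, and exactly $j$ sublattices of index $n$ have $ju_0$ as a primitive vector. By \eqref{eq-prim}, the number of $g$ with $\hgt(gw)\ge Y$ is therefore
\[
\ll\sum_{\substack{j\mid n\\ j^2\le n\hgt(w)/Y}}j\Big(1+\frac n{j^2Y}\Big)
\ll\sigma_0(n)\Big(\Big(\frac{n\hgt(w)}Y\Big)^{1/2}+\frac nY\Big).
\]
Multiply by $Y$ or $Y^{1/2}$ and sum over the $O(\log 2n)$ dyadic values of $Y$ that occur.
\end{proof}

\subsection{Amplification}

\begin{proof}[Proof of Proposition \ref{prop-twist}]
Put $L=q^{1/4}$. We may assume that $q$ is large, that $\hgt(w)<L/4$, and that $|t|\le L^{1/2}$ if $\phi=E_t$. In all other cases the claim follows from \eqref{eq-h2}.

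\emph{Step 1: the amplifier.} Let $\mathcal L$ be the set of primes in $(L/2,L]$, without the $O(1)$ primes that divide $q$. The real numbers $\lambda(\ell)$ are defined by
\[
\sum_{g\in\Gamma\backslash M_\ell}\phi(gz)=\ell^{1/2}\lambda(\ell)\phi(z).
\]
We claim that
\begin{equation}\label{eq-amp}
\mathcal A:=\sum_{\ell\in\mathcal L}\lambda(\ell)^2\gg L^{1-\epsilon}.
\end{equation}
For a fixed cusp form this follows from the Rankin--Selberg prime number theorem, $\sum_{\ell\le L}\lambda(\ell)^2\log\ell\sim L$ (see \cite{LY}). For $E_t$ we have $\lambda(\ell)=2\cos(t\log\ell)$, and the claim is clear if $|t|\le1/\log L$. Otherwise the $u\in(L/2,L]$ with $|\cos(t\log u)|\le(\log L)^{-3}$ form $O(1+|t|)$ intervals of length $O(L|t|^{-1}(\log L)^{-3})$. These contain $O(L(\log L)^{-2})$ integers, so $\mathcal A\gg L(\log L)^{-7}$.

\emph{Step 2: the Hecke relation.} Matrices of determinant prime to $q$ act on the right on $\mathbb P=\mathbb P^1(\ZZ/q\ZZ)$. For $\fa\in\mathbb P$, let $\Lambda_\fa=\ZZ^2A_\fa$ be the lattice of vectors whose reduction lies on the line $\fa$. The matrices $A_\fa$ represent $\Gamma\backslash M_q$, and we may take $A_{(1:d)}=\left(\begin{smallmatrix}1&d\\0&q\end{smallmatrix}\right)$. Put $W(1:d)=e((\alpha d+\beta\bar d)/q)$ for $(d,q)=1$, and $W=0$ on the rest of $\mathbb P$. Then $S=\sum_\fa W(\fa)\phi(A_\fa w)$.

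Let $\ell\in\mathcal L$. Since $\ell\nmid q$, the sublattices of index $\ell$ in $\Lambda_\fa$ are
\[
\Lambda_\fa\cap\ZZ^2g=\Lambda_{\fa g^{-1}}\,g,\qquad g\in\Gamma\backslash M_\ell.
\]
The equality holds because the right side is contained in the left and both have index $q\ell$ in $\ZZ^2$. Hence $\ell^{1/2}\lambda(\ell)\phi(A_\fa w)=\sum_g\phi(A_{\fa g^{-1}}gw)$.

Choose each representative $g$ so that $gw\in\mathcal F$. Let $\mathcal G$ be the set of these representatives for all $\ell\in\mathcal L$, and put $x_g=\lambda(\ell)\ell^{-1/2}$ when $\det g=\ell$. Then
\begin{equation}\label{eq-AS}
\mathcal A\,S=\sum_{\fb\in\mathbb P}\sum_{g\in\mathcal G}x_g\,W(\fb g)\,\phi(A_\fb gw).
\end{equation}

\emph{Step 3: separation of variables.} Split $\mathcal G$ into $O(\log q)$ sets $\mathcal G_Y$ on which $Y\le\im gw<2Y$, with $Y\ge\frac12$. For $g\in\mathcal G_Y$, the point $gw/Y$ lies in the rectangle $\mathcal R=[-1,1]\times[1,2]$.

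The function $\zeta\mapsto\phi(A_\fb(Y\zeta))$ has the same Laplace eigenvalue as $\phi$, and it is $\ll_\phi\hgt(A_\fb(iY))^{1/2}$ on any fixed compact subset of $\HH$. By interior elliptic estimates, so are its derivatives of order at most $3$. Multiplying by a fixed cutoff and using Fourier inversion, we get for $\zeta\in\mathcal R$
\[
\phi(A_\fb(Y\zeta))=\int_{\RR^2}F_\fb(\xi)e(\xi\cdot\zeta)\dd\xi,\qquad
F_\fb(\xi)\ll_\phi\frac{\hgt(A_\fb(iY))^{1/2}}{(1+|\xi|)^3}.
\]
Put $C(g,g')=\sum_\fb W(\fb g)\overline{W(\fb g')}$. By Cauchy--Schwarz in $\fb$, the square of the contribution of $\mathcal G_Y$ to \eqref{eq-AS} is
\[
\ll_\phi\Big(\sum_\fb\hgt(A_\fb(iY))\Big)\Big(\sum_{g\in\mathcal G_Y}x_g^2\Big)\max_{g\in\mathcal G_Y}\sum_{g'\in\mathcal G_Y}|C(g,g')|.
\]
By \eqref{eq-h1}, the first factor is $\ll q^{1+\epsilon}Y$ and the second is $\ll q^\epsilon\mathcal A\hgt(w)/Y$. We will show that
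\begin{equation}\label{eq-corr}
\sum_{g'\in\mathcal G_Y}|C(g,g')|\ll q^{1+\epsilon}.
\end{equation}
This gives $|S|^2\ll_\phi q^{2+\epsilon}\hgt(w)/\mathcal A$, and the proposition then follows from \eqref{eq-amp}.

\emph{Step 4: the correlation sums.} By the Chinese remainder theorem, $C(g,g')$ is a product over $p\mid q$ of sums
\[
\sum_{\fa}e\Big(\frac{f_p(\fa)-f_p(\fa g^{-1}g')}p\Big),\qquad f_p(1:d)=\alpha_pd+\frac{\beta_p}d,\quad\alpha_p\beta_p\ne0.
\]
Here $\fa$ runs over the points of $\mathbb P^1(\mathbb F_p)$ at which neither term has a pole. The rational function in the exponent has at most four poles, all simple. If it is not constant, Weil's bound (see \cite{MM}) shows that the sum is $O(p^{1/2})$ with an absolute constant.

If it is constant, then $g^{-1}g'$ permutes the two poles of $f_p$. Comparing coefficients shows that it acts by $d\mapsto d$ or by $d\mapsto\beta_p/(\alpha_pd)$.

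Let $j$ be the product of the primes $p\mid q$ for which the function is constant. Then $C(g,g')\ll q^{1/2+\epsilon}j^{1/2}$. Given $g$ and $j$, the matrix $g'$ has at most $\sigma_0(j)$ possible images in $\mathrm{PGL}_2(\ZZ/j\ZZ)$. Since $L^2=q^{1/2}$, the bound \eqref{eq-corr} will follow once we show that, for $j\mid q$, only $O(L^2j^{-1/2})$ elements of $\mathcal G_Y$ have any given image.

\emph{Step 5: counting matrices.} The bottom row $u$ of any $g\in\mathcal G$ is primitive. Otherwise it would be divisible by $\ell=\det g$, and we would have $\im gw\le\hgt(w)/\ell<\frac12$. So $\ZZ^2g=\ZZ u+\ell\ZZ^2$, and $g$ is determined by $\ell$ and $u$. We have $\|u\|_w^2\le2L$, and the image of $g$ confines $u$ to a sublattice of index $j$. By \eqref{eq-prim} the count is $O(L(1+L/j))$, which is enough when $j\le L^2$.

Now let $L^2<j\le L^4$, and suppose that $g,g'\in\mathcal G_Y$ have the same image. The integral matrix
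\[
h=(\det g)\,g'g^{-1}=\begin{pmatrix}a&b\\c&d\end{pmatrix}
\]
is scalar modulo $j$ and has determinant at most $L^2$. It maps $\tau=gw$ to $\tau'=g'w$. Comparing imaginary parts, for $h$ and for its adjugate, gives $|c\tau+d|^2\le2L^2$ and $|a-c\tau'|^2\le2L^2$. As $\tau,\tau'\in\mathcal F$, we get $a,c,d\ll L$.

Since $j>L^2$ and $L$ is large, the congruence forces $c=0$ and $a=d$. Then $\tau'=\tau+b/d$, so $|b|\le|d|$, and $b=0$ as well. Thus $g'$ is a rational multiple of $g$. Both have prime determinant, so $g'=\pm g$, and they are the same representative. The count is therefore at most $1\le L^2j^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-B}]
Write $-d=d_1r+d_2q$ in \eqref{eq-B}, where $d_1$ and $d_2$ are units modulo $q$ and $r$ respectively. For fixed $d_2$, the sum over $d_1$ is a unimodular multiple of the sum in Proposition \ref{prop-twist}, with
\[
\alpha=-m,\qquad\beta=-m\bar r^{\,2},\qquad w=\frac{cz+qd_2}r.
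\]
By \eqref{eq-h2}, the sum of $\hgt(w)^{1/2}$ over $d_2$ is $\ll r^{1+\epsilon}\hgt(cz)^{1/2}$. Finally, $q^{7/8}r=c^{7/8}r^{1/8}$.
\end{proof}

\section{Mass equidistribution of \texorpdfstring{$P_{k,m}$}{Pkm}}\label{sec-mass}

In this section $k$ is large, $k\le m\le k^2$, and $Q=4\pi m/k$.

\subsection{The unfolding method}
Let $\phi$ be continuous on $X$, with $\|\phi\|_*<\infty$. Unfolding $\overline{P_{k,m}}$ gives
\[
\langle\phi P_{k,m},P_{k,m}\rangle=\int_0^\infty\!\!\int_0^1\phi(z)P_{k,m}(z)e(-m\bar z)\,y^{k-2}\dd x\dd y.
\]
Insert the series for $P_{k,m}$. For $c\ge1$ we have $\gamma z=\frac ac-\frac1{c^2(z+d/c)}$ with $a\equiv\bar d\bmod c$. We replace $z$ by $z-d/c$. Summing over $d$ in a residue class then extends the $x$-integral to $\RR$. The result is
\begin{equation}\label{eq-unfold}
N_{k,m}^{-1}\langle\phi P_{k,m},P_{k,m}\rangle=D_{k,m}(\phi)+R_{k,m}(\phi),
\end{equation}
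where
\begin{align*}
D_{k,m}(\phi)&=N_{k,m}^{-1}\int_0^\infty\Big(\int_0^1\phi(z)\dd x\Big)y^{k-2}e^{-4\pi my}\dd y,\\
R_{k,m}(\phi)&=\sum_{c\ge1}\int_\HH B_c(z;m)\,\Omega_c(z)\dd\mu,\\
\Omega_c(z)&=N_{k,m}^{-1}\Big(\frac y{cz}\Big)^ke\Big(-\frac m{c^2z}-m\bar z\Big).
\end{align*}
Since $|B_c(z;m)|\le c\|\phi\|_*(y+y^{-1})^{1/2}$, the next lemma shows that everything converges absolutely.

\begin{lemma}\label{lem-kernel}
There are sets $\mathcal D_c\subset\{|x|\le\frac2c,\ \frac1{2Q}\le y\le\frac2Q\}$, empty for $c>2Q$, such that
\begin{equation}\label{eq-tail}
\sum_{c\ge1}c\int_{\HH\setminus\mathcal D_c}(y+y^{-1})^{1/2}|\Omega_c|\dd\mu\ll k^{-10}
\end{equation}
and
\begin{equation}\label{eq-omega}
\omega_c:=\int_{\mathcal D_c}|\Omega_c|\dd\mu\ll\frac{\log^2k}{c\,k^{1/2}}\Big(\Big|1-\frac cQ\Big|+k^{-1/2}\Big)^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $cz=e^{s+i\theta}$ and $v=(Q/c)\sin\theta$. Then $y=ve^s/Q$ and $\mathrm d\mu=\mathrm ds\dd\theta/\sin^2\theta$. By Stirling's formula,
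\[
|\Omega_c|=N_{k,m}^{-1}(v/Q)^ke^{-kv\cosh s}\asymp k^{1/2}Q^{-1}\Phi^k,\qquad\Phi=ve^{1-v\cosh s}\le1.
\]
Put $\kappa=k^{-1/2}\log k$ and $\mathcal D_c=\{|s|\le\kappa,\ |v-1|\le\kappa\}$. These sets lie in the stated rectangles and are empty for $c>2Q$.

Since $\Phi=ve^{1-v}e^{-v(\cosh s-1)}$, we have $\Phi\le e^{-\kappa^2/4}$ outside $\mathcal D_c$. Also $y+y^{-1}\le Qe^{|s|}(v+v^{-1})$ and $e^{-10v\cosh s}\le e^{-5v}/(ve^{|s|})$. Hence
\[
(y+y^{-1})^{1/2}\Phi^{10}\ll Q^{1/2}v^4e^{-|s|/2}\le Q^{9/2}c^{-4}e^{-|s|/2}\sin^2\theta.
\]
The left side of \eqref{eq-tail} is therefore $\ll k^{1/2}Q^{7/2}e^{-(k-10)\kappa^2/4}\ll k^{-10}$.

For \eqref{eq-omega}, let $u=c/Q$. The set of $\theta\in(0,\pi)$ with $|\sin\theta-u|\le\kappa u$ has measure $O(\kappa u(1-u)^{-1/2})$ if $u<1-3\kappa$. It has measure $O(\kappa^{1/2})$ if $|u-1|\le3\kappa$, and is empty otherwise. Thus
\[
\omega_c\ll k^{1/2}Q^{-1}\cdot\kappa u^{-2}\cdot\kappa u\,(|1-u|+\kappa)^{-1/2}.\qedhere
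\]
\end{proof}

From \eqref{eq-omega} we get $\sum_{c\le2Q}c\,\omega_c^2\ll k^\epsilon(k^{-1}+k^{-1/2}Q^{-1})$. So by Cauchy--Schwarz,
\begin{equation}\label{eq-R}
|R_{k,m}(\phi)|^2\ll k^\epsilon\Big(\frac1k+\frac1{k^{1/2}Q}\Big)\sum_{c\le2Q}\frac1c\sup_{z\in\mathcal D_c}|B_c(z;m)|^2+k^{-20}\|\phi\|_*^2.
\end{equation}

\begin{lemma}\label{lem-reduce}
Suppose that $k\lll m\ll k^{2-\delta}$. Then $R_{k,m}(1)\to0$, and for $\psi\in C_c^\infty(X)$,
\[
\langle\psi\widetilde P_{k,m},\widetilde P_{k,m}\rangle=\frac3\pi\int_X\psi\dd\mu+R_{k,m}(\psi)+o(1).
\]
Moreover, for large $k$ we have $|R_{k,m}(\phi)|\le3\|\phi\|_\infty$ for all bounded continuous $\phi$.
\end{lemma}

\begin{proof}
For $\phi=1$ the sum $B_c$ is a Kloosterman sum, and $|B_c|^2\le\sigma_0(c)^2(m,c)c$ by Weil's bound. Then \eqref{eq-R} gives $|R_{k,m}(1)|^2\ll k^\epsilon(Q/k+k^{-1/2})\to0$. As $D_{k,m}(1)=1$, we recover Rankin's estimate $\|P_{k,m}\|^2\sim N_{k,m}$. With \eqref{eq-unfold}, this gives the last claim.

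The term $D_{k,m}(\psi)$ is the average of $\int_0^1\psi(x+iy)\dd x$ against a probability measure in $y$ whose mean $(k-1)/(4\pi m)$ tends to $0$. Closed horocycles equidistribute \cite{Sa}, that is, $\int_0^1\psi(x+iy)\dd x\to\frac3\pi\int_X\psi\dd\mu$ as $y\to0$. So $D_{k,m}(\psi)$ has the same limit.
\end{proof}

\subsection{Inner product with cusp forms and Eisenstein series}

\begin{proposition}\label{prop-R}
For every eigenfunction $\phi$,
\[
R_{k,m}(\phi)\ll_\phi k^\epsilon\Big(\frac{Q^{7/8}}{k^{1/2}}+\frac{Q^{3/8}}{k^{1/4}}\Big).
\]
\end{proposition}

\begin{proof}
On $\mathcal D_c$ we have $\hgt(cz)\le cy+(cy)^{-1}\ll Q/c$. By Corollary \ref{cor-B},
\[
\sum_{c\le2Q}\frac1c\sup_{\mathcal D_c}|B_c|^2\ll_\phi Q^{1+\epsilon}\sum_r\sum_{q\le2Q/r}q^{-1/4}\ll Q^{7/4+\epsilon}\sum_rr^{-3/4}.
\]
Here $r$ runs over the integers for which every prime dividing $r$ exactly once divides $m$. The last sum is at most
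\[
\prod_{p\mid m}(1-p^{-3/4})^{-1}\prod_p\big(1+O(p^{-3/2})\big)\ll m^\epsilon.
\]
Now apply \eqref{eq-R}.
\end{proof}

\subsection{Proof of mass equidistribution}

\begin{proof}[Proof of Theorem \ref{thm-all}]
Let $\psi\in C_c^\infty(X)$. By Lemma \ref{lem-reduce}, it is enough to show that $R_{k,m}(\psi)\to0$. Use the spectral expansion (see \cite{Iw2})
\[
\psi=a_0+\sum_{j\ge1}a_j\phi_j+\int_\RR a(t)E_t\dd t,
\]
where the $\phi_j$ are orthonormal Hecke--Maass cusp forms. The coefficients decay faster than any power of the spectral parameter, while $\|\phi_j\|_\infty$ and $\|E_t\|_*$ grow polynomially. With Weyl's law, this shows that $\sum_j|a_j|\|\phi_j\|_\infty<\infty$ and that $R_{k,m}$ can be applied termwise.

Since $Q\ll k^{4/7-\delta}$, Proposition \ref{prop-R} gives
\[
R_{k,m}(\phi)\ll_\phi k^\epsilon\big(k^{-7\delta/8}+k^{-1/28}\big).
\]
For $\phi=E_t$ the constant is polynomial in $t$, so the integral contributes $o(1)$. The cusp forms contribute $o(1)$ by dominated convergence, because $|R_{k,m}(\phi_j)|\le3\|\phi_j\|_\infty$. Finally, $R_{k,m}(1)\to0$.
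\end{proof}

\section{Indices up to \texorpdfstring{$k^{2-\delta}$}{k\^{}(2-delta)}}\label{sec-most}

\subsection{Main result of the section}
Let $K$ and $H$ be powers of $2$ with $K^{1/2}\le H\le4K^{1-\delta}$. We consider the pairs in the box
\begin{equation}\label{eq-box}
K<k\le2K,\qquad KH<m\le2KH.
\end{equation}
For these, $Q=4\pi m/k$ lies between $2\pi H$ and $8\pi H$. Fix $\psi\in C_c^\infty(X)$ and form $B_c$ with $\phi=\psi$. Implied constants may now depend on $\psi$, and we may assume that $K$ is large.

\begin{proposition}\label{prop-count}
The number of pairs in \eqref{eq-box} with $|R_{k,m}(\psi)|>K^{-\delta/10}$ is $O(HK^{\delta/4})$.
\end{proposition}

\subsection{Preliminary lemmas and notations}
Fix a smooth compactly supported $\chi:\RR\times(0,\infty)\to[0,1]$ that equals $1$ on $[-2,2]\times[\frac1{60},1]$. For $c<64H$ put
\[
F_c(z;m)=\chi(cx,Hy)B_c(z;m),\qquad T_c(k,m)=\int_\HH F_c(z;m)\,\Omega_c(z)\dd\mu.
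\]
The cutoff equals $1$ on $\mathcal D_c$, so \eqref{eq-tail} gives
\begin{equation}\label{eq-RT}
R_{k,m}(\psi)=\sum_{c<64H}T_c(k,m)+O(K^{-10}).
\end{equation}
By Fourier inversion in the variables $(Hx,\log Hy)$ we can write
\begin{equation}\label{eq-FT}
F_c(z;m)=\int_{\RR^2}\widehat F_c(\xi;m)\,e(-\xi_1Hx)(Hy)^{i\xi_2}\dd\xi.
\end{equation}
Define $b_c(m)\ge0$ by
\[
b_c(m)^2=\int_{\RR^2}(1+|\xi|)^4|\widehat F_c(\xi;m)|^2\dd\xi.
\]
This quantity does not involve $k$, and depends on $m$ only modulo $c$. Cauchy--Schwarz gives $\sup|F_c|\ll b_c(m)$. So by Lemma \ref{lem-kernel},
\begin{equation}\label{eq-point}
T_c(k,m)\ll\frac{b_c(m)\log^2K}{c\,K^{1/2}}\Big(\Big|1-\frac cQ\Big|+K^{-1/2}\Big)^{-1/2}.
\end{equation}

\begin{lemma}\label{lem-res}
For $c<64H$ we have $\sum_{a\bmod c}b_c(a)^2\ll c^{1+\epsilon}H$.
\end{lemma}

\begin{proof}
The functions $y^{i+j}\partial_x^i\partial_y^j\psi$ are bounded on $\HH$. So in the variables $(Hx,\log Hy)$, each function $\chi(cx,Hy)\psi(z-d/c)$ has bounded derivatives of order at most $2$, and support of area $O(H/c)$. By Plancherel's theorem and orthogonality modulo $c$, the sum is
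\[
\ll H\cdot\#\{(d,d'):\ d+\bar d\equiv d'+\overline{d'}\bmod c\}.
\]
The congruence is equivalent to $(d\overline{d'}-1)(dd'-1)\equiv0$. There are at most $c\,\sigma_0(c)$ pairs of residues with product zero. Each such pair determines $d^2$, and so comes from $O(c^\epsilon)$ pairs of units $(d,d')$.
\end{proof}

\begin{lemma}\label{lem-bessel}
Let $Z\asymp KH$ and $1\le C<64H$. For any complex numbers $a_c$,
\[
\sum_{n\ge K}\Big|\sum_{C\le c<2C}a_cJ_n(Z/c)\Big|^2\ll\sum_c|a_c|^2.
\]
\end{lemma}

\begin{proof}
Assume that $\sum|a_c|^2=1$, and put $G(u)=\sum a_ce^{iZu/c}$. The inner sum is the $n$-th Fourier coefficient of $f(\theta)=G(\sin\theta)$.

Let $\rho=C/H$, so that $K^{-1}\ll\rho\ll1$. The frequencies $Z/c$ are $O(K/\rho)$, and their gaps are $\gg KH/C^2\gg\rho^{-2}$. For frequencies $\lambda_c$ with gaps at least $\Delta$, the mean value theorem of \cite{MV} gives $\int_U|\sum a_ce^{i\lambda_cu}|^2\dd u\ll(|U|+\Delta^{-1})\sum|a_c|^2$ on any interval $U$. Hence, if $|U|\gg\rho^2$,
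\begin{equation}\label{eq-mv}
\int_U|G|^2\ll|U|,\qquad\int_U|G'|^2\ll|U|K^2\rho^{-2}.
\end{equation}

Take a smooth periodic function $0\le\vartheta\le1$ that equals $1$ where $|\cos\theta|\le\rho$, vanishes where $|\cos\theta|\ge2\rho$, and has $\vartheta'\ll\rho^{-1}\ll K$. By Parseval's identity, applied to $(1-\vartheta)f$ and to $(\vartheta f)'$, the sum in the lemma is
\[
\ll\int_{|\cos\theta|\ge\rho}|G(\sin\theta)|^2\dd\theta+K^{-2}\int_{|\cos\theta|\le2\rho}\cos^2\theta\,|G'(\sin\theta)|^2\dd\theta.
\]
Substitute $u=\sin\theta$. When $|\cos\theta|\le2\sigma$, the variable $u$ stays in two intervals of length $4\sigma^2$. By \eqref{eq-mv}, a range $\sigma\le|\cos\theta|\le2\sigma$ with $\sigma\ge\rho$ contributes $O(\sigma)$ to the first integral. Summing over dyadic $\sigma\le1$ gives $O(1)$. The second term is $\ll K^{-2}\rho\cdot\rho^2K^2\rho^{-2}=\rho\ll1$.
\end{proof}

\begin{lemma}\label{lem-weight}
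Let $KH<m\le2KH$, and let $\mathcal C$ be any set of integers in $[C,2C)\cap[1,64H)$, where $C\ge1$. Then
\[
\sum_{K<k\le2K}\Big|\sum_{c\in\mathcal C}T_c(k,m)\Big|^2\ll C^{-2}\sum_{c\in\mathcal C}b_c(m)^2.
\]
\end{lemma}

\begin{proof}
For real $n>0$ we have the classical formula (see \cite[\S3.2]{Iw1})
\[
\int_\RR(cz)^{-k}e\Big(-\frac m{c^2z}-nz\Big)\dd x=\frac{2\pi i^k}c\Big(\frac nm\Big)^{\frac{k-1}2}J_{k-1}\Big(\frac{4\pi\sqrt{mn}}c\Big).
\]
The integral vanishes for $n\le0$. Insert \eqref{eq-FT} into $T_c$ and put $n=m+H\xi_1$. This gives
\[
T_c(k,m)=\frac{2\pi i^k}c\int_{n>0}\widehat F_c(\xi;m)\,J_{k-1}\Big(\frac{4\pi\sqrt{mn}}c\Big)V_k(\xi)\dd\xi,
\]
where
\[
V_k(\xi)=N_{k,m}^{-1}\Big(\frac nm\Big)^{\frac{k-1}2}\int_0^\infty(Hy)^{i\xi_2}y^{k-2}e^{-2\pi(m+n)y}\dd y.
\]
The factor $V_k$ does not depend on $c$, and $|V_k|\le(2\sqrt{mn}/(m+n))^{k-1}\le1$.

We apply Minkowski's inequality to take the $\xi$-integral outside the $\ell^2$ norm in $k$. If $|\xi|\le K/2$, then $\sqrt{mn}\asymp KH$ and Lemma \ref{lem-bessel} applies. Otherwise we use Cauchy--Schwarz and $\sum_kJ_{k-1}^2\le1$, which give the bound of that lemma with an extra factor $C\ll|\xi|$. So the square root of the sum in question is
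\[
\ll C^{-1}\int_{\RR^2}(1+|\xi|)^{1/2}\Big(\sum_{c\in\mathcal C}|\widehat F_c(\xi;m)|^2\Big)^{1/2}\dd\xi.
\]
Since $(1+|\xi|)^{-3}$ is integrable, Cauchy--Schwarz completes the proof.
\end{proof}

\subsection{Counting exceptional pairs}

\begin{proof}[Proof of Proposition \ref{prop-count}]
\emph{Step 1: localizing the modulus.} A \emph{block} is an interval $I=[a2^i,(a+1)2^i)\subset[1,64H)$ with integers $a\ge1$ and $i\ge0$. Let $C_I$ be its left endpoint, and put $\eta_I=|I|/C_I=1/a$. Then $I\subset[C_I,2C_I)$ and $\sum_I\eta_I\ll\log^2K$. We call $I$ \emph{adapted} to $(k,m)$ if
\[
|1-c/Q|+K^{-1/2}\ge\eta_I/4\qquad\text{for all }c\in I.
\]

For each pair, $[1,64H)$ is a disjoint union of $O(\log K)$ adapted blocks. To see this, start with the blocks $[2^i,2^{i+1})$. Keep bisecting any block of length at least $2$ whose distance from $Q$ is less than its length. At most three blocks of each length are bisected, so $O(\log K)$ blocks remain. Each of them is adapted:
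\begin{itemize}
\item If $C_I<Q/4$, then $|1-c/Q|\ge\frac12$ on $I$.
\item If $C_I\ge Q/4$ and the distance from $Q$ is at least $|I|$, then $|1-c/Q|\ge\eta_I/4$ on $I$.
\item Otherwise $|I|=1$ and $C_I\ge Q-2\ge K^{1/2}$, so $\eta_I\le K^{-1/2}$.
\end{itemize}

Put $\Theta=K^{-\delta/10}(\log K)^{-2}$. By \eqref{eq-RT}, every pair that we are counting has an adapted block $I$ with
\begin{equation}\label{eq-large}
\Big|\sum_{c\in I}T_c(k,m)\Big|>2\Theta.
\end{equation}
Fix $I$, and write $C=C_I$ and $\eta=\eta_I$. Let $\mathcal P$ be the set of pairs to which $I$ is adapted and for which \eqref{eq-large} holds. It is enough to prove that
\begin{equation}\label{eq-goal}
\#\mathcal P\ll K^\epsilon\Theta^{-2}\eta H,
\end{equation}
since we can then sum over $I$. From Lemma \ref{lem-res} we have
\begin{equation}\label{eq-energy}
\sum_{c\in I}\sum_{a\bmod c}b_c(a)^2\ll K^\epsilon\eta C^2H.
\end{equation}

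\emph{Step 2: shared moduli.} Let $U\ge1$ be a power of $2$. Let $\mathcal M$ be the set of indices that occur in at least $U$ and fewer than $2U$ pairs of $\mathcal P$. For $m\in\mathcal M$, call $c\in I$ \emph{shared} if $m\equiv m'\bmod c$ for some other $m'\in\mathcal M$, and \emph{private} otherwise. This distinction does not depend on $k$.

Let $\nu_c(a)$ be the number of $m\in\mathcal M$ with $m\equiv a\bmod c$. Then
\[
\sum_{c\in I}\ \sum_{a:\,\nu_c(a)\ge2}\nu_c(a)^2\le2\sum_{\substack{m,m'\in\mathcal M\\m\ne m'}}\sigma_0(|m-m'|)\ll K^\epsilon(\#\mathcal M)^2.
\]
By Cauchy--Schwarz and \eqref{eq-energy},
\[
\sum_{m\in\mathcal M}\ \sum_{c\text{ shared}}b_c(m)=\sum_{c\in I}\ \sum_{a:\,\nu_c(a)\ge2}\nu_c(a)b_c(a)\ll K^\epsilon C(\eta H)^{1/2}\#\mathcal M.
\]
So the inner sum on the left is $\ll K^\epsilon C(\eta H)^{1/2}$ on a subset $\mathcal M'$ containing at least half of $\mathcal M$. Let $m\in\mathcal M'$ and $(k,m)\in\mathcal P$. Since $I$ is adapted to this pair, \eqref{eq-point} gives
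\[
\sum_{c\text{ shared}}|T_c(k,m)|\ll K^\epsilon(H/K)^{1/2}\ll K^{\epsilon-\delta/2}.
\]
This is less than $\Theta$ for large $K$.

\emph{Step 3: private moduli.} By \eqref{eq-large}, for each $m\in\mathcal M'$ the sum over the private moduli exceeds $\Theta$ in absolute value for at least $U$ weights. Lemma \ref{lem-weight} therefore gives
\[
U\Theta^2\ll C^{-2}\sum_{c\text{ private}}b_c(m)^2.
\]
Sum this over $m\in\mathcal M'$. By the definition of a private modulus, each pair $(c,a\bmod c)$ appears at most once on the right. So \eqref{eq-energy} gives $U\Theta^2\#\mathcal M\ll K^\epsilon\eta H$. Summing over the $O(\log K)$ values of $U$ proves \eqref{eq-goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-most}]
Choose $\psi_1,\psi_2,\ldots\in C_c^\infty(X)$ dense in $C_0(X)$ for the supremum norm. Let $A_j$ be the implied constant of Proposition \ref{prop-count} for $\psi_j$. Let $J(K)\to\infty$ so slowly that $\sum_{j\le J(K)}A_j\le K^{\delta/4}$.

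From each box \eqref{eq-box}, put into $\mathcal E$ the pairs with $|R_{k,m}(\psi_j)|>K^{-\delta/10}$ for some $j\le J(K)$. A box contributes at most $HK^{\delta/2}$ pairs. Summing over the powers of two $H\le4K^{1-\delta}$, and then over $K$, gives the stated bound for $\mathcal E$.

Now take a sequence outside $\mathcal E$ with $k\lll m\le k^{2-\delta}$. Its pairs that lie in no box have $m\le2k^{3/2}$, and are covered by Theorem \ref{thm-all}. Along the others, $R_{k,m}(\psi_j)\to0$ for each $j$. Lemma \ref{lem-reduce} gives the required limit for each $\psi_j$. Since the measures involved are probability measures, it follows for all test functions by density.
\end{proof}

\subsection{Uniform distribution of zeros}

\begin{proof}[Proof of Corollary \ref{cor-zeros}]
Rudnick \cite[Theorem 2]{Ru} proved that mass equidistribution implies equidistribution of the zeros, assuming that the order of vanishing at the cusp is $o(k)$. As explained in \cite[\S3.5]{Ki}, his proof does not need that assumption. Now apply Theorems \ref{thm-all} and \ref{thm-most}.
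\end{proof}

\section{Failure of mass equidistribution}\label{sec-fail}

Let $k$ be large. Let $f$ run over the Hecke eigenforms of weight $k$, with coefficients $\lambda_f(n)n^{(k-1)/2}$ and $\lambda_f(1)=1$. There are fewer than $k$ of them. By \eqref{eq-pet}, $P_{k,m}$ is a positive multiple of
\[
V_m=\sum_fw_f^{1/2}\lambda_f(m)\frac f{\|f\|},
\]
where $w_f$ is proportional to $\|f\|^{-2}$ and $\sum_fw_f=1$. Thus $V_1=\widetilde P_{k,1}$. Deligne's bound $|\lambda_f(m)|\le\sigma_0(m)$ \cite{De} gives $\|V_m\|\le\sigma_0(m)$. For distinct primes $p,p'$, the Hecke relations give
\begin{equation}\label{eq-hecke}
\langle V_{pp'},V_1\rangle=\langle V_p,V_{p'}\rangle,\qquad\langle V_{p^2},V_1\rangle=\|V_p\|^2-1.
\end{equation}

Correlation with $V_1$ forces mass into the cusp. Let $g$ be a cusp form of weight $k$ with $\|g\|=1$. By Parseval's identity, its mass in $y>k/20$ is at least
\begin{equation}\label{eq-cusp}
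\begin{aligned}
|a_g(1)|^2\int_{k/20}^\infty y^{k-2}e^{-4\pi y}\dd y&=(1+o(1))N_{k,1}|a_g(1)|^2\\
&=(1+o(1))|\langle g,V_1\rangle|^2.
\end{aligned}
\end{equation}
The first equality holds because the integrand concentrates near $k/4\pi>k/20$. The second follows from \eqref{eq-pet} and $\|P_{k,1}\|^2\sim N_{k,1}$ \cite[Proposition 2.2]{Ki}.

\begin{proof}[Proof of Theorem \ref{thm-fail}]
(1) Consider the primes in $(\frac12e^{\delta k/2},e^{\delta k/2}]$. Their number $n$ is at least $e^{\delta k/3}$ for large $k$. A product $m$ of two of them lies in the required range and has $\|V_m\|\le4$. By \eqref{eq-cusp}, it is enough to find such an $m$ with $|\langle V_m,V_1\rangle|\gg_\delta1$.

If $\|V_p\|^2\le\frac12$ for one of these primes, take $m=p^2$ and use \eqref{eq-hecke}. Otherwise put $u_p=V_p/\|V_p\|$. We find two correlated vectors among the $u_p$ by means of Welch's bound \cite{We}, whose proof we recall.

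Let $s=\lceil\sigma k\rceil$, where $\sigma=\sigma(\delta)>0$ is so small that $D=\binom{k+s}s\le e^{\delta k/4}$ for large $k$. The symmetric tensors $u_p^{\otimes s}$ have a Gram matrix of trace $n$ and rank at most $D$. Therefore
\[
\sum_{p,p'}|\langle u_p,u_{p'}\rangle|^{2s}\ge n^2/D.
\]
The diagonal contributes $n\le n^2/(2D)$. So there are $p\ne p'$ with
\[
|\langle u_p,u_{p'}\rangle|\ge(2D)^{-1/(2s)}\ge\tfrac12e^{-\delta/(8\sigma)}.
\]
By \eqref{eq-hecke}, the index $m=pp'$ satisfies $|\langle V_m,V_1\rangle|\ge\frac14e^{-\delta/(8\sigma)}$.

(2) Fix $k$. Choose a prime $p$ that is unramified in the number field generated by the coefficients of all the $f$. Since $k$ is even, this field does not contain $2p^{(k-1)/2}$. Hence $\lambda_f(p)=2\cos\theta_f$ with $0<\theta_f<\pi$ for every $f$.

By simultaneous approximation, there is a sequence $j\to\infty$ along which $j\theta_f\to0\bmod2\pi$ for all $f$. Along it,
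\[
\lambda_f(p^j)=\frac{\sin((j+1)\theta_f)}{\sin\theta_f}\longrightarrow1,
\]
and so $\widetilde P_{k,p^j}\to\widetilde P_{k,1}$.

All but $O(1)$ of the zeros of $P_{k,1}$ lie on the arc $|z|=1$ \cite{Ra2}. By Hurwitz's theorem, we can choose $m(k)=p^j\ge k^2$ so that $\|\widetilde P_{k,m}-V_1\|\le1/k$ and all but $O(1)$ of the zeros of $P_{k,m}$ lie within $1/k$ of the arc. By \eqref{eq-cusp}, the mass of $\widetilde P_{k,m}$ in $y>k/20$ tends to $1$.
\end{proof}

\end{document}
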